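\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{{\bf P}}
\def\Pb{\overline{\bf P}}
\def\E{{\bf E}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\ee{\mathrm{e}}
\def\T{\mathcal{T}}
\def\CC{\mathcal{C}}
\def\G{\mathcal{G}}
\def\cost{\mathrm{cost}}
\def\dist{\mathrm{dist}}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large Large deviations for the hitting times and the shape}

\medskip

{\Large of a supercritical contact process}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\leftskip=1truecm \rightskip=1truecm \small

\noindent{\slshape\bfseries Summary.} For the supercritical contact process on $\Z^d$, $d\ge2$, conditioned to survive, we determine the exponential rate of the probability that a distant site is infected abnormally late. The existence of this rate was left open by Garet and Marchand. We also prove a full large deviation principle for the space-time shape of the infection.

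}

\section{Introduction}
\label{s:intro}

The contact process of Harris \cite{harris} is the basic model for an infection spreading on a lattice, and the growth of its infected region is a classical subject \cite{DG,durrett84,BG,durrett91,liggett,GM12}.

In this model, each infected site of $\Z^d$ recovers at rate $1$ and infects each of its neighbours at rate $\lambda$. Initially only the origin is infected. We write $\xi_t$ for the infected set at time $t$, and
$$
T(x):=\inf\{t\ge0:\ x\in\xi_t\},\qquad H_t:=\{x:\ T(x)\le t\}.
$$
We assume that $d\ge2$ and that $\lambda$ exceeds the critical value. The process then survives with probability $\rho>0$, and $\Pb$ denotes its law conditioned on survival. By the shape theorem \cite{DG,BG,durrett91,GM12}, there is a norm $\mu$ on $\R^d$ such that $T(x)/\mu(x)\to1$ as $x\to\infty$, $\Pb$-almost surely. Thus $H_t/t$ converges to $U:=\{\mu\le1\}$.

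In 2014 Garet and Marchand \cite{GM14} showed that deviations of $T(x)/\mu(x)$ on either side of $1$ have exponentially small probability. For {\it early} infection, subadditivity also gave them the existence of $\lim\frac1n\ln\Pb(T(nx)\le an)$. They point out, after their Theorem 1.4, that the corresponding result for {\it late} infection is missing. To our knowledge it has remained so, even for a constant infection rate. The difficulty is that delays cannot be concatenated: after a first delay, the process restarts from many sites rather than one.

Our answer involves three elementary costs. Let $[x]$ be the coordinatewise integer part of $x\in\R^d$, and let $\hat\xi$ be the contact process in which the origin never recovers. For $s>0$, set
\begin{gather}
J(x,s):=-\lim_{t\to\infty}\frac1t\ln\P\big(\xi_{st}=\{[xt]\}\big),\qquad
K(x,s):=-\lim_{t\to\infty}\frac1t\ln\P\big([xt]\in\xi_{st}\big),\label{JK}\\
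\kappa:=-\lim_{t\to\infty}\frac1t\ln\P\big(\hat\xi_t=\{0\}\big).\label{kappa}
\end{gather}
These limits exist by subadditivity (Lemma \ref{l:costs}). We shall see that $\kappa$ and
$$
\beta:=\inf_{y\in\R^d}\frac{J(y,1)}{1+\mu(y)}
$$
are positive and finite.

\begin{theorem}
\label{t:hit}
Let $x\in\R^d\setminus\{0\}$ and $a>\mu(x)$, and let $z_t\in\Z^d$ satisfy $z_t/t\to x$. Then
$$
\lim_{t\to\infty}\frac1t\ln\Pb\big(T(z_t)>at\big)=-\Psi(x,a),
$$
where
\begin{equation}
\Psi(x,a):=\inf_{y\in\R^d,\ 0<s\le a}\Big\{J(y,s)+\kappa\,\big(a-s-\mu(x-y)\big)_+\Big\}.
\label{Psi}
\end{equation}
The function $a\mapsto\Psi(x,a)$ is concave, tends to $0$ as $a\downarrow\mu(x)$, and has all its slopes in $[\min(\kappa,\beta),\,\kappa]$.
\end{theorem}

The rate for early infection is convex, and positive exactly for $a<\mu(x)$ \cite[Theorems 1.3 and 1.4]{GM14}. Both tails therefore have continuous and strictly monotone rates. It follows that, for $x\in\Z^d\setminus\{0\}$, the laws of $T(nx)/n$ under $\Pb$ satisfy a full large deviation principle with speed $n$.

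Our second result concerns the whole infected region. Let $\CC_t$ be the closure of $\{(x/t,s/t):\ 0\le s\le t,\ x\in\xi_s\}$, and let $Z_t:=(\CC_t,\,\xi_t/t)$. On survival, this is a pair of non-empty compact subsets of $\R^d\times[0,1]$ and $\R^d$. The distance between two such pairs is the larger of the two Hausdorff distances.

A {\it marked tree} $\T$ is a finite rooted tree whose vertices have positions in $\R^d\times[0,1]$, and whose edges are drawn as segments and marked {\it thin} or {\it thick}. We require that the root be at $(0,0)$, that time increase strictly along each edge, and that some vertex have time $1$. With $\Delta e$ the space-time increment of the edge $e$, put
$$
\cost(\T):=\sum_{e\ \rm thin}J(\Delta e)+\sum_{e\ \rm thick}K(\Delta e).
$$
The {\it cone} of a point $(y,u)$ is $\{(w,s):\ u\le s\le1,\ \mu(w-y)\le s-u\}$, and the {\it top} of a set is its section at time $1$. Let $S(\T)$ be the union of all the edges and of the cones of all points on thick edges. Let $Z(\T)$ be the pair formed by $S(\T)$ and its top.

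\begin{theorem}
\label{t:shape}
Under $\Pb$, the laws of $Z_t$ satisfy the large deviation principle with speed $t$ and good rate function
$$
I(Z):=\lim_{\varepsilon\downarrow0}I_\varepsilon(Z),\qquad
I_\varepsilon(Z):=\inf\{\cost(\T):\ \dist(Z(\T),Z)<\varepsilon\}.
$$
\end{theorem}

By contraction, $H_t/t$ and $\xi_t/t$ also satisfy large deviation principles. We state two consequences of the theorems. Fix a unit vector ${\bf u}$, and let $X_{\max}(t):=\max_{x\in\xi_t}\langle x,{\bf u}\rangle$ and $v_*:=\max_{x\in U}\langle x,{\bf u}\rangle$.

\begin{corollary}
\label{c}
{\rm(i)} For every $\alpha\in(0,1)$,
$$
\lim_{t\to\infty}\frac1t\ln\Pb\big(\alpha tU\cap\Z^d\not\subset H_t\big)=-(1-\alpha)\min(\kappa,\beta).
$$
{\rm(ii)} For every $v<v_*$, we have $\frac1t\ln\Pb(X_{\max}(t)\le vt)\to-\psi(v)$, where
\begin{equation}
\psi(v):=\inf\{J(y,s):\ 0<s\le1,\ \langle y,{\bf u}\rangle+v_*(1-s)\le v\}.
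\label{psi}
\end{equation}
There is $v_c\in(-\infty,0]$ such that $\psi(v)$ is a positive multiple of $v_*-v$ on $[v_c,v_*)$, and $\psi$ is not analytic at $v_c$.
\end{corollary}

The guiding idea comes from the work of Derrida and Shi \cite{DS} on branching Brownian motion. They decompose at the first branching time. After that time a delay must be achieved twice independently, so its probability is squared. They deduce that a slow front is produced by one particle which does not branch until it reaches a point from which typical growth is slow enough. Their rate function is \eqref{psi} with $J(y,s)=s+y^2/(2\sigma^2s)$ and $v_*=\sqrt{2\sigma^2}$.

In the contact process, lineages die and interact, so the first birth has no such significance. We replace it by the first time at which more than $t^{6/5}$ sites are infected. Before this time the population costs as much as a single particle (Lemma \ref{l:single}). After it, there are so many independent lineages that slowing them all is superexponentially unlikely (Lemma \ref{l:many}). The only way to gain more time is then to shield the target site, which costs $\kappa$ per unit time. This explains \eqref{Psi}.

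There are related results for other models. Dembin and Nakajima \cite{DN} express the upper tail rate of the chemical distance in percolation, for $d\ge3$ and small deviations, by a formula similar to \eqref{psi} in terms of space-time cut-points. Can, Kubota and Nakajima \cite{CKN} show that shielding the target is the dominant mechanism in the frog model. Rate functions built from trees, and the skeleton method used in Section \ref{s:ub}, are familiar from subcritical percolation; see Kovchegov and Sheffield \cite{KS}. Verges \cite{verges} proves a functional principle for fast growth in first-passage percolation.

We prove the lower bounds in both theorems in Section \ref{s:lb}, and the upper bounds in Section \ref{s:ub}. Section \ref{s:concl} derives the properties of $\Psi$ and the corollary, and comments on the assumptions.

\section{Lower bound}
\label{s:lb}

We obtain the lower bounds by forcing the infection to follow a given marked tree. This requires some estimates, which will serve again in Section \ref{s:ub}.

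We use the graphical representation on $\Z^d\times\R$ \cite{liggett}. Each site carries recovery marks at rate $1$ and arrows to each neighbour at rate $\lambda$; all of these are the {\it marks issued from} that site. We write $(x,u)\to(y,s)$ if a path going forward in time, using arrows and avoiding recovery marks, joins the two points. The set of such $y$ is the {\it cluster} of $(x,u)$ at time $s$, and $\xi^A_s$ is the union of the clusters of the points of $A\times\{0\}$. Likewise $\hat\xi_s=\{y:\ \{0\}\times[0,s]\to(y,s)\}$. Reversing time and the arrows preserves the law of the marks.

We write $|A|$ for cardinality, $\|\cdot\|$ for the Euclidean norm and $B(x,r)$ for closed Euclidean balls. The constants $c,C>0$ depend only on $d$, $\lambda$ and, where it appears, a parameter $\theta$. A probability is {\it negligible} if, for each $M$, it is at most $\ee^{-Mt}$ for large $t$.

For an event $E$ determined by the marks up to time $t$, the Markov property gives
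\begin{equation}
\P(E,\ \xi_t\ne\emptyset)\le\Pb(E)\le\rho^{-1}\P(E,\ \xi_t\ne\emptyset).
\label{cond}
\end{equation}
The expected number of chains of $k$ successive arrows starting at the origin during $[0,s]$ is $(2d\lambda s)^k/k!$. Hence
\begin{equation}
\P\big(H_s\not\subset B(0,r)\big)\le(2\ee d\lambda s/r)^r ,
\label{speed}
\end{equation}
and the same bound holds for the sites visited by $\hat\xi$. We also use the following known estimates.

\begin{lemma}
\label{l:known}
{\rm(i)} {\bf(Liggett \cite{liggett}, Theorem I.2.30)} For finite $A$ and $s\ge0$,
$$
\P(\xi^A\hbox{ dies out})\le\ee^{-c|A|},\qquad \P(\xi_s\ne\emptyset,\ \xi\hbox{ dies out})\le C\ee^{-cs}.
$$
{\rm(ii)} {\bf(Garet and Marchand \cite{GM14}, Theorems 1.1 and 1.4)} Let $\theta\in(0,1)$. For $y\in\Z^d$ and $s \ge 0$,
\begin{gather}
\Pb\big(y\notin H_s\ \hbox{ or }\ y\in\xi_s^{\Z^d}\setminus\xi_s\big)\le C\ee^{-cs}\qquad\hbox{if }\mu(y)\le(1-\theta)s,\label{coupled}\\
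\P\big(T(y)\le(1-\theta)\mu(y)\big)\le C\ee^{-c\|y\|}.\label{fast}
\end{gather}
\end{lemma}

\begin{lemma}
\label{l:costs}
{\rm(i)} Given $n$ and $V$, there is $C_0(n,V)$ with the following property. If $s\ge1$, if $A$ and $A'$ are non-empty sets of at most $n$ sites, and if each site of $A'$ is within distance $Vs$ of $A$, then $\P(\xi^A_s=A')\ge\ee^{-C_0(n,V)s}$.

{\rm(ii)} The limits \eqref{JK} and \eqref{kappa} exist and are finite, and the convergence in \eqref{JK} is locally uniform on $\R^d\times(0,\infty)$. The functions $J$ and $K$ are continuous, positively homogeneous, subadditive, and even in $x$. Moreover $\beta>0$ and
\begin{equation}
J(x,s)\ge K(x,s)\ge\|x\|\ln\frac{\|x\|}{2\ee d\lambda s}.
\label{superlinear}
\end{equation}
\end{lemma}

\pf (i) Add the sites of $A'\setminus A$ one at a time. To add a site, follow a shortest lattice path to it from the currently infected set, curing each intermediate site once the next one is infected. Finally cure $A\setminus A'$. This takes $k\le C's$ transitions, where $C'=C'(n,V)\ge1$. Each has rate at least $r:=\min(1,\lambda)$, and the total jump rate never exceeds $Q:=(2n+2)(1+2d\lambda)$. The probability of making exactly these transitions during $[0,s]$ is at least $\ee^{-Qs}(rs)^k/k!\ge\ee^{-Qs}(r/C')^{C's}$.

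(ii) Let $f(x,s)$ be $-\ln\P(\xi_s=\{x\})$ or $-\ln\P(x\in\xi_s)$. By the Markov property, $f$ is subadditive on $\Z^d\times(0,\infty)$. Let $s_i\to\infty$ and $x_i/s_i\to v$, and fix $\varepsilon\in(0,1)$ and $(y,r)$ with $\|y/r-v\|\le\varepsilon$. Subtract $\lfloor(1-\varepsilon)s_i/r\rfloor$ copies of $(y,r)$ from $(x_i,s_i)$. The remainder has duration $(\varepsilon+o(1))s_i$ and, for large $i$, speed at most $\|v\|+2$. By (i),
$$
\limsup_i\frac{f(x_i,s_i)}{s_i}\le\frac{f(y,r)}r+\varepsilon\,C_0(1,\|v\|+2).
$$
Let $(y,r)$ run along any sequence of the same kind, and then let $\varepsilon\to0$. We see that $f(x_i,s_i)/s_i$ has a finite limit which depends only on $v$. Convergence along all such sequences implies continuity of the limit and local uniformity. Homogeneity, subadditivity and symmetry follow from the definitions.

The function $\P(\hat\xi_t=\{0\})$ is supermultiplicative and at least $\ee^{-2d\lambda t}$, so $\kappa$ exists and is finite. The bound \eqref{superlinear} follows from \eqref{speed}. Finally, $(1-\rho)\P(\xi_s=\{x\})\le C\ee^{-cs}$ by Lemma \ref{l:known}(i). Thus $J(\cdot,1)\ge c$, which with \eqref{superlinear} gives $\beta>0$. \qed

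The next lemma says that one lineage can follow any admissible straight line inside a narrow tube. Put $q:=\rho^2/2$.

\begin{lemma}
\label{l:tube}
Let $\theta\in(0,1)$, let $s$ be large enough, and let $z\in\Z^d$ satisfy $\mu(z)\le(1-\theta)s$. With probability at least $q$, there is a path from $(0,0)$ to $(z,s)$ which at each time $u$ lies in $B(uz/s,\,\ln^3s)$.
\end{lemma}

\pf Say that a space-time point has a {\it future} if its cluster survives, and a {\it past} if it is reached by paths starting at arbitrarily early times. Let $n:=\lfloor s/\ln^2s\rfloor$ and $L:=s/n$. For $0\le k\le n$, let $D_k$ be the set of points $(x,kL)$ with $x\in\Z^d\cap B(kz/n,\theta'L)$. We choose $\theta'=\theta'(\theta)>0$ so small that $\mu(y-x)\le(1-\theta/2)L$ for all sites $x$ of $D_k$ and $y$ of $D_{k+1}$. For each $k$, the following three statements hold outside an event of probability at most $CL^{2d}\ee^{-cL}$.

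First, some point of $D_k$ has both a past and a future. Indeed, as $d\ge2$, the set $D_k$ contains $\lfloor cL\rfloor$ disjoint groups of $\lfloor cL\rfloor$ points. By Lemma \ref{l:known}(i) and time reversal, each group contains a point with a past. The marks after time $kL$ are independent of those before, so by the same lemma one of these points has a future.

Second, each point of $D_k$ with a future is joined to each point of $D_{k+1}$ with a past. This follows from \eqref{coupled}.

Third, no path starting in $D_k$ travels farther than $CL$ in time $L$. This follows from \eqref{speed}.

The sum over $k$ of the error probabilities tends to $0$. By Harris' inequality, with probability at least $\rho^2$ the point $(0,0)$ has a future and $(z,s)$ has a past. Concatenation gives the required path. \qed

We now come to the substitute for the squaring in \cite{DS}. Disjoint corridors are a classical source of independence in growth models \cite{kesten}. We keep the corridors apart by a monotone matching, a device borrowed from optimal transport \cite{mccann} and also used in motion planning \cite{TMK}. Write $\nu_s(n):=\lceil n/(\ln s)^{3d}\rceil$.

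\begin{lemma}
\label{l:many}
Let $\theta\in(0,1)$, let $s$ be large enough, and let $A,A'$ be finite sets of at least $n\ge1$ sites.

{\rm(i)} Suppose either that $\mu(b-a)\le(1-\theta)s$ for all $a\in A$ and $b\in A'$, or that $A'=A+z$ with $\mu(z)\le(1-\theta)s$. Then $\P(\xi^A_s\cap A'=\emptyset)\le\ee^{-c\nu_s(n)}$.

{\rm(ii)} We have $\P(|\xi_s^A|\le cs^d)\le\ee^{-c\nu_s(n)}$.
\end{lemma}

\pf (i) A greedy choice gives $k\ge c\nu_s(n)$ sites $a_1,\dots,a_k$ of $A$ at mutual distances at least $4\ln^3s$. In the second case, put $b_i:=a_i+z$. In the first case, choose $b_1,\dots,b_k\in A'$ with the same separation, and number them so as to maximize $\sum_i\langle a_i,b_i\rangle$. In both cases $\langle a_i-a_j,\,b_i-b_j\rangle\ge0$; in the first, this is because exchanging $b_i$ and $b_j$ cannot increase the sum. So for $i\ne j$ and $\alpha\in[0,1]$,
$$
\|(1-\alpha)(a_i-a_j)+\alpha(b_i-b_j)\|^2\ge16\big((1-\alpha)^2+\alpha^2\big)\ln^6s\ge8\ln^6s.
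$$
The tubes of radius $\ln^3s$ around the segments from $(a_i,0)$ to $(b_i,s)$ are therefore disjoint. By Lemma \ref{l:tube}, the number of $i$ with $b_i\in\xi_s^A$ dominates a binomial variable with parameters $k$ and $q$. This proves (i).

(ii) Let $D:=\{z\in\Z^d:\ \mu(z)\le s/2\}$. For $z\in D$, let $Y_z$ be the number of $i$ with $a_i+z\in\xi^A_s$. The binomial domination gives $\E(\ee^{-Y_z})\le\ee^{-qk/2}$. By convexity, the same bound holds for the average $Y$ of the $Y_z$ over $D$. Since $Y\le k|\xi_s^A|/|D|$,
$$
\P\big(|\xi_s^A|\le q|D|/4\big)\le\P(Y\le qk/4)\le\ee^{-qk/4}.
$$
This proves (ii). \qed

All the remaining arguments use the same discretization of time. Given $M>0$ and $\eta\in(0,1)$, choose $R=R(M)$ and $\delta=1/m$, with $m$ an integer, such that
\begin{equation}
(2\ee d\lambda/R)^R\le\ee^{-M-1},\qquad\delta\le\eta,\qquad(2\ee d\lambda\delta/\eta)^\eta\le\ee^{-M-1}.
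\label{choice}
\end{equation}
Put $t_k:=k\delta t$, and call $[t_k,t_{k+1}]$ {\it step $k$}. Let
$$
N:=t^{6/5}.
$$
We call $(x,t_k)$ {\it prolific} if its cluster has more than $N$ sites at time $t_{k+1}$. Let $\G$ be the event that $H_t\subset B(0,Rt)$ and that, for all sites $x\in B(0,Rt)$ and all $k<m$:

\begin{itemize}
\item[(G1)] the cluster of $(x,t_k)$ stays in $B(x,\eta t)$ during step $k$;
\item[(G2)] if $(x,t_k)$ is prolific, its cluster at time $t_j$ meets $B(x+z,2\eta t)$, for every $k<j\le m$ and every $z\in\R^d$ with $\mu(z)\le t_j-t_{k+1}$.
\end{itemize}

\begin{lemma}
\label{l:good}
{\rm(i)} For large $t$, $\P(\G^c)\le\ee^{-Mt}$.

{\rm(ii)} Suppose that $\G$ occurs, that $x\in\xi_{t_k}$, and that $(x,t_k)$ is prolific. Let $\|y-x/t\|\le r$ and $k\delta\le u\le(k+1)\delta$. Then each point of the cone of $(y,u)$ is within $r+C\eta$ of $\CC_t$, and each point of its top is within $r+C\eta$ of $\xi_t/t$.
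\end{lemma}

\pf (i) By \eqref{speed} and \eqref{choice}, the probability that $H_t\not\subset B(0,Rt)$ or that (G1) fails is at most $\ee^{-(M+1)t+o(t)}$. For $j=k+1$, (G2) follows from (G1). For $j>k+1$, put $z':=[(1-2\theta)z]$, with $\theta=\theta(\eta)$ so small that $\|z-z'\|\le\eta t$. Let $A$ be the cluster of $(x,t_k)$ at time $t_{k+1}$. If $|A|>N$, the conditional probability that the cluster misses $A+z'$ at time $t_j$ is negligible, by Lemma \ref{l:many}(i). Under (G1), $A+z'\subset B(x+z,2\eta t)$. There are only polynomially many $(x,k,j,z')$.

(ii) Let $(w,s)$ be in the cone, and let $j:=\max(k+1,\lceil s/\delta\rceil)$. Then $\mu(w-y)\le(j-k)\delta$. Apply (G2) to $z:=\frac{j-k-1}{j-k}(w-y)t$, noting that $\mu(w-y-z/t)\le\delta$ and $|j\delta-s|\le\delta$. If $s=1$, then $j=m$. \qed

\noindent{\it The lower bound for the shape.} We show that for every marked tree $\T$ and every $\varepsilon>0$,
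\begin{equation}
\liminf_{t\to\infty}\frac1t\ln\P\big(\xi_t\ne\emptyset,\ \dist(Z_t,Z(\T))<\varepsilon\big)\ge-\cost(\T).
\label{lb}
\end{equation}
Both $\cost(\T)$ and $Z(\T)$ vary continuously under small moves of the non-root vertices, provided those at time $1$ stay at time $1$. We may therefore assume that all vertex times are rational and that the edges have distinct velocities. Let $n$ be the number of edges and $V$ their largest speed. Put $C_0:=C_0(n,V+1)$ and $M:=\cost(\T)+C_0+1$. Take $\eta$ small, and choose $R,\delta$ as in \eqref{choice}, so that moreover $(V+1)\delta\le\eta$ and all vertex times are multiples of $\delta$.

Call step $k$ {\it regular} if no vertex has time $k\delta$ and the edges present at time $k\delta$ are then more than $3\eta$ apart. Since the velocities are distinct, there are at most $C_1\eta/\delta$ irregular steps, where $C_1$ depends only on $\T$. We take $\eta$ so small that $C_1\eta$ is less than the duration of every edge.

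Now subdivide the edges at all multiples of $\delta$. This changes neither $\cost(\T)$ nor $Z(\T)$. Let $A_k$ be the set of sites $[xt]$ such that $(x,k\delta)$ is a vertex. Then $1\le|A_k|\le n$.

Let $\omega^1$ and $\omega^2$ be independent graphical representations. For $t_k\le s<t_{k+1}$, let $\zeta_s$ be the union of the $\omega^1$-clusters of the points of $A_k\times\{t_k\}$, and put $\zeta_t:=A_m$. Let $E$ be the event, depending only on $\omega^1$, that the following conditions hold.

\begin{itemize}
\item In each irregular step $k$, we have $\zeta_{t_{k+1}-}=A_{k+1}$.
\item In each regular step $k$, consider each edge, with endpoints corresponding to $a\in A_k$ and $b\in A_{k+1}$. The cluster of $(a,t_k)$ stays in $B(a,\eta t)$ during the step. At time $t_{k+1}$ it equals $\{b\}$ if the edge is thin. It contains $b$ and has more than $N$ sites if the edge is thick.
\end{itemize}

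An irregular step has probability at least $\ee^{-C_0\delta t}$ by Lemma \ref{l:costs}(i). In a regular step, the conditions for different edges involve marks issued from disjoint balls, so they are independent. Leaving the ball has probability at most $\ee^{-Mt}$, so a thin edge $e$ has probability $\ee^{-tJ(\Delta e)+o(t)}$. A point is prolific with probability at least $1-\ee^{-c}$, by Lemma \ref{l:many}(ii). By Harris' inequality, a thick edge therefore has probability $\ee^{-tK(\Delta e)+o(t)}$. Different steps are independent, so
\begin{equation}
\P(E)\ge\exp\big(-t\,\cost(\T)-C_0C_1\eta t+o(t)\big).
\label{PE}
\end{equation}

Let $F$ be the event that every $\omega^2$-path from a point $(x,t_k)$ with $x\in B(0,Rt)$ to a point $(y,s)$ with $s\le t$ satisfies $\mu(y-x)\le s-t_k+\eta t$. A violation requires both $\mu(y-x)>\eta t$ and $\mu(y-x)>(1+\eta)(s-t_k)$. So $\P(F)\to1$, by \eqref{fast} and a union bound.

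We define a third family of marks $\omega$. The marks issued from $x$ at time $s$ are taken from $\omega^1$ if $x\in\zeta_{s-}$, and from $\omega^2$ otherwise. This rule is predictable, so the counting processes of $\omega$ have the usual deterministic compensators, and they have no common jumps. By Watanabe's characterization \cite[Chapter II]{bremaud}, they are independent Poisson processes. We may thus construct $\xi$ and $\G$ from $\omega$. As $E$ and $F$ are independent,
$$
\P(E\cap F\cap\G)\ge\P(E)\P(F)-\ee^{-Mt}.
$$
By the choice of $M$, this probability also satisfies \eqref{PE}.

We now work on $E\cap F\cap\G$. During step $k$, the clusters of the points of $A_k\times\{t_k\}$ are the same in $\omega$ and in $\omega^1$. Since $A_{k+1}\subset\zeta_{t_{k+1}-}$, we have $\zeta_s\subset\xi_s$ for all $s\le t$. In particular $A_k\subset\xi_{t_k}$, and $\xi_t\neq\emptyset$. Lemma \ref{l:good}(ii) applies to the points of thick edges in regular steps. Any other point of an original thick edge is within time $C_1\eta$ of such a point on the same edge. Hence each component of $Z(\T)$ lies within $C(\T)\eta$ of the corresponding component of $Z_t$, where $C(\T)$ does not depend on $\eta$ or $\delta$.

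Conversely, let $y\in\xi_s$. If $y\in\zeta_s$, then by (G1) the point $(y/t,s/t)$ is within $3\eta$ of a vertex, which has time $1$ if $s=t$. Otherwise, take an $\omega$-path from $(0,0)$ to $(y,s)$ and consider its last exit from $\zeta$. An exit can only occur at a time $t_{k+1}$, at a site $x\in\zeta_{t_{k+1}-}\setminus A_{k+1}$. On $E$, such a site belongs to the cluster associated with a thick edge. So $x/t$ is within $3\eta$ of the upper endpoint of that edge. After its last exit the path is an $\omega^2$-path, so $\mu(y-x)\le s-t_{k+1}+\eta t$. Therefore $y/t$ is within $C\eta$ of the section at time $s/t$ of the cone of that endpoint.

We have shown that $\dist(Z_t,Z(\T))<\varepsilon$ on $E\cap F\cap\G$ when $\eta$ is small. Letting $\eta\to0$ in \eqref{PE} proves \eqref{lb}.

\medskip

\noindent{\it The lower bound for the hitting time.} By homogeneity it suffices to treat $a=1$, so $0<\mu(x)<1$. Write $z=z_t$. By continuity of $J$, and because $d\ge2$, we may restrict the infimum in \eqref{Psi} to pairs $(y,s)$ such that $s<1$ and the segment $[0,y]$ avoids $x$. Fix such a pair, and a number $r$ with
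$$
s<r<\min\big(1,\ s+\mu(x-y)\big).
$$
Consider a thin edge from $(0,0)$ to $(y,s)$ followed by a thick edge to $(y,r)$. The cost is $J(y,s)$, since $K(0,\cdot)=0$ by Lemma \ref{l:tube}. Up to time $r$, the shape of this tree projects onto $[0,y]\cup(y+(r-s)U)$, a compact set which does not contain $x$. Apply \eqref{lb} with $rt$ in place of $t$, to the tree dilated by $1/r$. For some $\varepsilon>0$, we get
\begin{equation}
\P\big(\xi_{rt}\ne\emptyset,\ H_{rt}\cap B(z,\varepsilon t)=\emptyset\big)\ge\ee^{-tJ(y,s)+o(t)}.
\label{phase1}
\end{equation}

It remains to shield $z$ after time $rt$. Let $\kappa'>\kappa$. Choose $L$, and then $W$, so large that
$$
\P\big(\hat\xi_L=\{0\},\ \hat\xi_u\subset B(0,W)\hbox{ for all }u\le L\big)\ge\ee^{-\kappa'L}.
$$
Let $\ell:=\lceil(1-r)t/L\rceil$, and repeat this event $\ell$ times in reversed time around $z$. We obtain an event of probability at least $\ee^{-\kappa'\ell L}$ on which $(w,rt)\to\{z\}\times[rt,rt+\ell L]$ holds only for $w=z$. It depends only on the marks issued from $B(z,W+1)$ after time $rt$. Together with the event in \eqref{phase1}, it implies $T(z)>t$.

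On the event in \eqref{phase1}, choose a site of $\xi_{rt}$. The vertical tube of radius $\ln^3t$ above it is disjoint from $B(z,W+1)$. By Lemma \ref{l:tube}, the infection persists in this tube until time $t$ with probability at least $q$, independently of the shielding. By \eqref{cond},
$$
\liminf_{t\to\infty}\frac1t\ln\Pb(T(z_t)>t)\ge-J(y,s)-\kappa'(1-r).
$$
Let $\kappa'\downarrow\kappa$ and $r\uparrow\min(1,s+\mu(x-y))$, and optimize over $(y,s)$. This proves the lower bound in Theorem \ref{t:hit}.

Taking $y=0$ and $s\to0$ in \eqref{Psi} shows that
\begin{equation}
\Psi(x,a)\le\kappa\,(a-\mu(x)).
\label{trivial}
\end{equation}
The lower bound just proved and \eqref{coupled} give $\Psi(x,1)>0$. Hence $\kappa>0$.

\section{Upper bound}
\label{s:ub}

We first show that keeping the population below $N=t^{6/5}$ costs as much as reducing it to one site. Simply curing the other sites would lose a factor $\ee^{-CN}$, which is too small, so we look for a slightly earlier time at which the population is $o(t)$.

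\begin{lemma}
\label{l:single}
Locally uniformly in $(x,s)\in\R^d\times(0,\infty)$,
$$
\P\big([xt]\in\xi_{st},\ |\xi_{st}|\le N\big)\le\ee^{-tJ(x,s)+o(t)},\qquad
\P\big(|\hat\xi_{st}|\le N\big)\le\ee^{-\kappa st+o(t)}.
$$
\end{lemma}

\pf Let $h:=t^{2/3}$, $n:=\lceil t^{1/5}\rceil$, and $u_j:=st-jh$ for $0\le j\le n$. Then $nh\le2t^{13/15}$. Since $d\ge2$, we have $ch^d>N$ for large $t$.

By Lemma \ref{l:many}(ii) and the Markov property, the probability that $|\xi_{u_j}|>N$ for some $j$ while $|\xi_{st}|\le N$ is negligible. By the same lemma, applied successively at times $u_n,\dots,u_1$,
$$
\P\big(t^{9/10}<|\xi_{u_j}|\le N\hbox{ for all }j\big)\le\exp\big(-cn\,t^{9/10}/(\ln t)^{3d}\big),
$$
which is negligible since $nt^{9/10}\ge t^{11/10}$. By \eqref{speed} in reversed time, it is also negligible that a path ending at $([xt],st)$ leaves $B([xt],t/\sqrt{\ln t})$ during $[u_n,st]$. So, up to a negligible term, the first probability in the lemma is at most
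$$
\sum_{j=0}^n\ \sum_{y\in B([xt],\,t/\sqrt{\ln t})}\P\big(y\in\xi_{u_j},\ |\xi_{u_j}|\le t^{9/10}\big).
$$
If $y\in A$, then $\P(\xi_1^A=\{y\})\ge\ee^{-C|A|}$. Indeed, it suffices that during one unit of time no arrow is issued from $A$, and $y$ is the only site of $A$ without a recovery mark. Each term of the sum is therefore at most
$$
\ee^{Ct^{9/10}}\,\P(\xi_{u_j+1}=\{y\})=\ee^{-tJ(x,s)+o(t)},
$$
by Lemma \ref{l:costs}(ii). This proves the first estimate.

From any initial state, $\hat\xi$ dominates the contact process, so Lemma \ref{l:many}(ii) applies to it as well. The same argument with $y=0$ proves the second estimate. \qed

\noindent{\it The upper bound for the hitting time.} Again take $a=1$ and write $z=z_t$, where $z_t/t\to x$ and $\mu(x)<1$. Here $x=0$ is allowed. Fix $M$ and $\eta$, and choose $R,\delta$ as in \eqref{choice}.

Suppose that $\G$ occurs and $\xi_t\ne\emptyset$. Let $k$ be the first index in $\{0,\dots,m-1\}$ with $|\xi_{t_{k+1}}|>N$, and let $k:=m$ if there is none. The time $t_k$ plays the role of the first branching time.

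If $k<m$, cover $B(0,Rt)$ by a bounded number of balls of radius $\eta t$. For large $t$, one of them contains at least $t^{11/10}$ sites of $\xi_{t_{k+1}}$. Let $y$ be an ancestor at time $t_k$ of one of these sites. By (G1), they all belong to
$$
A:=\xi_{t_{k+1}}\cap B(y,3\eta t).
$$
If $k=m$, let $y$ be any site of $\xi_t$. We conclude that
\begin{equation}
\P(T(z)>t,\ \xi_t\ne\emptyset)\le\ee^{-Mt}+\sum_{k=0}^m\ \sum_{y\in B(0,Rt)}\P(E_{k,y}),
\label{decomp}
\end{equation}
where $E_{k,y}$ is the event that $y\in\xi_{t_k}$, $|\xi_{t_k}|\le N$, $T(z)>t$ and, if $k<m$, $|A|\ge t^{11/10}$.

Fix $k$ and $y$. For $k<j<m$, let
$$
D_j:=\{w\in\Z^d:\ (w,t_j)\to\{z\}\times[t_j,t_{j+1}]\}.
$$
This set depends only on the marks of step $j$. By time reversal, $D_j-z$ has the law of $\hat\xi_{\delta t}$. If $T(z)>t$, then $\xi_{t_j}\cap D_j=\emptyset$.

Let $C_2$ satisfy $\mu\le C_2\|\cdot\|$, and call such a $j$ {\it late} if
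$$
t_j-t_{k+1}\ge\mu(z-y)+(4C_2+1)\eta t.
$$
For late $j$, all $w\in B(y,3\eta t)$ and $w'\in B(z,\eta t)$ satisfy $\mu(w'-w)\le(1-\eta)(t_j-t_{k+1})$. The set $A$, the set $D_j$ and the marks between times $t_{k+1}$ and $t_j$ are independent. So by Lemma \ref{l:many}(i), the event
$$
\big\{|A|\ge t^{11/10},\ \ |D_j|>N,\ \ D_j\subset B(z,\eta t),\ \ \xi_{t_j}\cap D_j=\emptyset\big\}
$$
has negligible probability, uniformly in $y$. Also $\P(D_j\not\subset B(z,\eta t))\le\ee^{-Mt}$ by \eqref{speed} and \eqref{choice}. Outside these events, $E_{k,y}$ forces $|D_j|\le N$ for all late $j$. By independence of the steps,
$$
\P(E_{k,y})\le\ee^{-Mt+o(t)}+\P\big(y\in\xi_{t_k},\ |\xi_{t_k}|\le N\big)\prod_{j\ \rm late}\P(|D_j|\le N).
$$
For large $t$, the number of late $j$ multiplied by $\delta$ is at least $(1-k\delta-\mu(x-y/t))_+-C\eta$. If $k\ge1$, Lemma \ref{l:single} bounds the second term by
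$$
\exp\Big(-t\Big[J\big(\tfrac yt,k\delta\big)+\kappa\big(1-k\delta-\mu(x-\tfrac yt)\big)_+-C\eta\Big]+o(t)\Big)
\le\ee^{-t(\Psi(x,1)-C\eta)+o(t)},
$$
uniformly in $y$. If $k=0$, only $y=0$ contributes, and the same final bound follows from \eqref{trivial}. The sum in \eqref{decomp} has polynomially many terms. Using \eqref{cond}, and letting $M\to\infty$ and $\eta\to0$, we obtain
\begin{equation}
\limsup_{t\to\infty}\frac1t\ln\Pb(T(z_t)>t)\le-\Psi(x,1).
\label{ubhit}
\end{equation}
This establishes the limit in Theorem \ref{t:hit}.

\medskip

\noindent{\it The upper bound for the shape.} We show that for every $Z$ and every $\varepsilon>0$,
\begin{equation}
\limsup_{t\to\infty}\frac1t\ln\P\big(\xi_t\ne\emptyset,\ \dist(Z_t,Z)<\varepsilon\big)\le-I_{3\varepsilon}(Z).
\label{ub}
\end{equation}
Fix $M$, take $R,\eta,\delta$ as in \eqref{choice}, and suppose that $\G$ occurs and $\xi_t\ne\emptyset$. Choose infected points $p_1,\dots,p_n$ at times of the form $t_k$, with $p_1$ at time $t$, having two properties. After division by $t$, they form an $\varepsilon$-net of all infected points at the times $t_k$. Those at time $t$ form an $\varepsilon$-net of $\xi_t/t$. Allowing repetitions, we can take $n$ to depend only on $d$, $R$ and $\varepsilon$, and not on $\eta$ or $\delta$.

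We build a {\it skeleton}, starting from the single node $(0,0)$. For $i=1,\dots,n$ in turn, follow backwards a path from $(0,0)$ to $p_i$, looking only at the times $t_k$ and beginning with $p_i$ itself. Stop as soon as the current point is within $5\eta t$ of an existing node with the same time. The points visited before the stop become nodes.

To each new node $(b,t_{k+1})$ we attach the {\it link} $(a,t_k)\to(b,t_{k+1})$, where $a$ is the position of the path at time $t_k$. The link is thick if $(a,t_k)$ is prolific, and thin otherwise. The parent of the node is $(a,t_k)$, unless we stopped there. In that case the parent is a node which caused the stop; this happens at most $n$ times in all.

Nodes with the same time are more than $5\eta t$ apart. By (G1), $\|b-a\|\le\eta t$ for every link. So the balls $B(a,\eta t)$ of different links in one step are disjoint.

Let $\T$ be the marked tree with the genealogy of the skeleton, in which the edge leading to a node has the mark of its link and the increment $((b-a)/t,\delta)$. It reaches time $1$, because $p_1$ is a node. Each vertex is within $5n\eta$ of the corresponding node divided by $t$.

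We compare $Z_t$ and $Z(\T)$. By (G1), each point of $\CC_t$ is within $\varepsilon+2\eta$ of some $p_i/t$, and each $p_i$ is within $5\eta t$ of a node with the same time. Conversely, all nodes are infected, and Lemma \ref{l:good}(ii) applies to each point of a thick edge with $r=(5n+1)\eta$. The same comparisons hold for the tops. Therefore
$$
\dist(Z_t,Z(\T))\le\varepsilon+Cn\eta\le2\varepsilon,
$$
if $\eta$ is small enough. When $\dist(Z_t,Z)<\varepsilon$, it follows that $\cost(\T)\ge I_{3\varepsilon}(Z)$.

Now fix a possible skeleton, with its links, marks and genealogy. If it occurs, then for each link the cluster of $(a,t_k)$ stays in $B(a,\eta t)$ during step $k$ and contains $b$ at time $t_{k+1}$. If the link is thin, the cluster moreover has at most $N$ sites at that time. These events involve disjoint sets of marks, so they are independent. Apply Lemma \ref{l:single} to the thin links and Lemma \ref{l:costs}(ii) to the thick ones. The probability of the skeleton is at most $\ee^{-t\,\cost(\T)+o(t)}$, uniformly.

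A skeleton has at most $nm$ links, all in $B(0,Rt)$, so the number of skeletons is polynomial in $t$. The left-hand side of \eqref{ub} is thus at most $-\min(M,I_{3\varepsilon}(Z))$. Since $M$ is arbitrary, \eqref{ub} follows.

By \eqref{cond}, \eqref{lb} and \eqref{ub}, the lower and upper limits of $\frac1t\ln\Pb(\dist(Z_t,Z)<\varepsilon)$ lie between $-I_\varepsilon(Z)$ and $-I_{3\varepsilon}(Z)$. This gives the weak large deviation principle with rate $I$ \cite[Theorem 4.1.11]{DZ}. The non-empty compact subsets of a compact set form a compact space, so \eqref{speed} gives exponential tightness. Theorem \ref{t:shape} follows by \cite[Lemma 1.2.18]{DZ}.

\section{Conclusion and remarks}
\label{s:concl}

Like the norm $\mu$, the costs $J$, $K$ and $\kappa$ are subadditive limits, and we have no closed form for them. Their homogeneity is nevertheless enough to give the remaining assertions of Section \ref{s:intro}.

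\medskip

\noindent{\it Concavity of $\Psi$.} The constraint $s\le a$ in \eqref{Psi} can be dropped, because for $s>a$ the pair $(ay/s,a)$ does at least as well as $(y,s)$. Write $\mu=\max_{p\in U^*}\langle p,\cdot\rangle$, where $U^*$ is the dual unit ball. Exchanging the infima and using homogeneity, we get for $a>\mu(x)$
$$
\Psi(x,a)=\inf_{p\in U^*}\gamma(p)\,\big(a-\langle p,x\rangle\big),\qquad
\gamma(p):=\inf_{y,\ s>0}\big\{J(y,s)+\kappa(1-s+\langle p,y\rangle)_+\big\}.
$$
Taking $y=0$ and $s\to0$ gives $\gamma(p)\le\kappa$. Since $J(y,s)\ge\beta(s+\mu(y))$ and $\langle p,y\rangle\ge-\mu(y)$, we also have $\gamma(p)\ge\min(\kappa,\beta)$. With \eqref{trivial}, this completes the proof of Theorem \ref{t:hit}.

\medskip

\noindent{\it Proof of Corollary \ref{c}.} (i) The event is the union of the events $\{T(z)>t\}$ over polynomially many sites $z$. For the upper bound, apply \eqref{ubhit} to the most likely of these sites, along subsequences on which $z/t$ converges. For the lower bound, apply Theorem \ref{t:hit}. For fixed $y$, the maximum of $\mu(x-y)$ over $x\in\alpha U$ is $\alpha+\mu(y)$, and it is attained at some $x\ne0$. Both bounds therefore give the rate
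$$
\inf_{y,\ 0<s\le1}\big\{J(y,s)+\kappa(1-\alpha-s-\mu(y))_+\big\}
=\inf_{0<w\le1-\alpha}\big\{\beta w+\kappa(1-\alpha-w)\big\},
$$
where $w$ stands for $s+\mu(y)$. This equals $(1-\alpha)\min(\kappa,\beta)$.

(ii) Let $v<v_*$, and suppose that the top of $S(\T)$ lies in $\{\langle\cdot,{\bf u}\rangle\le v\}$. Follow a branch of $\T$ up to time $1$. Let $(y,s)$ be the start of its first thick edge, or its endpoint if it has none. The top contains $y+(1-s)U$, so $\langle y,{\bf u}\rangle+v_*(1-s)\le v$, and in particular $s>0$. By subadditivity, $\cost(\T)\ge J(y,s)\ge\psi(v)$. Conversely, any $(y,s)$ allowed in \eqref{psi} is realized at cost $J(y,s)$ by a thin edge, followed if $s<1$ by a vertical thick edge. The function $\psi$ is convex and finite, hence continuous. The limit now follows from Theorem \ref{t:shape}.

The second constraint in \eqref{psi} reads $v_*s-\langle y,{\bf u}\rangle\ge v_*-v$. Without the restriction $s\le1$, homogeneity makes the infimum equal to $b\,(v_*-v)$, for a constant $b\ge\beta/v_*>0$. In this relaxed problem we may assume that $\langle y,{\bf u}\rangle\le0$, as $J$ is even in $y$, and that the constraint is an equality. Then $s\le1-v/v_*$, which is at most $1$ if $v\ge0$. So $\psi(v)=b\,(v_*-v)$ on $[0,v_*)$. On the other hand, \eqref{superlinear} gives $\psi(v)/|v|\to\infty$ as $v\to-\infty$. The maximal interval on which $\psi(v)=b\,(v_*-v)$ therefore has a finite left endpoint $v_c\le0$, at which $\psi$ cannot be analytic. \qed

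Thus the linear regime and the phase transition found in \cite{DS} for independent particles persist in the contact process, for every supercritical $\lambda$.

The assumption $d\ge2$ is essential to our method, since in dimension one the population is only of order $t$. There, late infection can instead be treated through the right edge of the infected set, to which subadditivity applies directly, as in Durrett \cite{durrett84}.

We have treated a constant infection rate only. Garet and Marchand \cite{GM14} also allow a random environment. In that setting the cost of shielding a site should depend on the rates around it, so we do not expect \eqref{Psi} to carry over unchanged.

It would be interesting to know whether shielding is ever the cheaper way to delay the infection, that is, whether $\kappa<\beta$ for some $d$ and $\lambda$.

\begin{thebibliography}{99}

\bibitem{BG} Bezuidenhout, C. and Grimmett, G. (1990). The critical contact process dies out. {\it Ann. Probab.} {\bf 18}, 1462--1482.

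\bibitem{bremaud} Br\'emaud, P. (1981). {\it Point Processes and Queues: Martingale Dynamics.} Springer.

\bibitem{CKN} Can, V.H., Kubota, N. and Nakajima, S. (2026). Upper tail large deviation for the first passage time in the frog model on $\Z^d$ with $d\ge2$. arXiv:2610.14678.

\bibitem{DN} Dembin, B. and Nakajima, S. (2022). On the upper tail large deviation rate function for chemical distance in supercritical percolation. arXiv:2211.02605.

\bibitem{DZ} Dembo, A. and Zeitouni, O. (1998). {\it Large Deviations Techniques and Applications}, 2nd ed. Springer.

\bibitem{DS} Derrida, B. and Shi, Z. (2017). Large deviations for the rightmost position in a branching Brownian motion. arXiv:1702.08505.

\bibitem{durrett84} Durrett, R. (1984). Oriented percolation in two dimensions. {\it Ann. Probab.} {\bf 12}, 999--1040.

\bibitem{durrett91} Durrett, R. (1991). The contact process, 1972--1989. In {\it Mathematics of Random Media}, Lectures in Appl. Math. {\bf 27}, 1--18. Amer. Math. Soc.

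\bibitem{DG} Durrett, R. and Griffeath, D. (1982). Contact processes in several dimensions. {\it Z. Wahrsch. Verw. Gebiete} {\bf 59}, 535--552.

\bibitem{GM12} Garet, O. and Marchand, R. (2012). Asymptotic shape for the contact process in random environment. {\it Ann. Appl. Probab.} {\bf 22}, 1362--1410.

\bibitem{GM14} Garet, O. and Marchand, R. (2014). Large deviations for the contact process in random environment. {\it Ann. Probab.} {\bf 42}, 1438--1479. Theorem numbers refer to arXiv:1203.2007.

\bibitem{harris} Harris, T.E. (1974). Contact interactions on a lattice. {\it Ann. Probab.} {\bf 2}, 969--988.

\bibitem{kesten} Kesten, H. (1986). Aspects of first passage percolation. In {\it \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. {\bf 1180}, 125--264. Springer.

\bibitem{KS} Kovchegov, Y. and Sheffield, S. (2003). Linear speed large deviations for percolation clusters. {\it Electron. Comm. Probab.} {\bf 8}, 179--183.

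\bibitem{liggett} Liggett, T.M. (1999). {\it Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.} Springer.

\bibitem{mccann} McCann, R.J. (1997). A convexity principle for interacting gases. {\it Adv. Math.} {\bf 128}, 153--179.

\bibitem{TMK} Turpin, M., Michael, N. and Kumar, V. (2014). CAPT: Concurrent assignment and planning of trajectories for multiple robots. {\it Int. J. Robotics Research} {\bf 33}, 98--112.

\bibitem{verges} Verges, J. (2024). Large deviation principle at speed $n$ for the random metric in first-passage percolation. arXiv:2412.03320.

\end{thebibliography}

\end{document}
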